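\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Exact Knot Models for Self-Bounded U(1) Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-bounded, twisting configurations of a U(1) gauge field are obtained as
solutions of a causal relativistic theory in flat 3 + 1 spacetime. The field
couples to a dilaton and, through a Chern-Simons term, to an axion. The one
node state is found in closed form. Its magnetic lines are linked circles. It
has the least energy among all data of the same Noether charge $Q$, and it is
orbitally stable up to changes of size. For every $n$ there is a state with $n$
nodes, whose field turns by $\pi$ from each node to the next. From $n=3$ on,
each state has every torus knot among its field lines. We prove the mass law
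$M_n\sim C(\Lambda_nQ)^{3/4}$ at large $Q$, and find the limit of $\Lambda_n/n$
exactly. A duality mapping turns each state into a harmonic standing wave that
does not radiate. The states are neutral and spinless, and are not identified
with known particles.
\end{abstract}

\section{Introduction}

The picture of a particle as a closed, twisted piece of gauge field has several
sources. Millikan's light front models \cite{Mill} rest on four claims.
Nonlinear couplings, possibly to a dilaton, make a U(1) field bind itself into
a ring. The states are labeled by a node number, with a twist of $\pi$ between
nodes. Their closed paths carry winding numbers. And a Chern-Simons action
governs their masses. No field equation is solved in that work: the
configurations are postulated, and the constants of the mass formula are read
from a plot. The toroidal photon of Williamson and van der Mark \cite{Will} and
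the twisted ribbons of Bilson-Thompson \cite{Bils} are also kinematic models.

Work that starts from equations has reached parts of this picture. Exact null
knots solve Maxwell's equations \cite{Kedia} and their nonlinear extensions
\cite{Goul}, but they disperse. The Faddeev model has energy minimizers, and
some of its non-polynomial relatives have exact knots \cite{Fadd}; there the
gauge field is a composite of scalars. Exact Maxwell-scalar solitons with a
divergent coupling function are known, built around a point charge \cite{Herd}.
Closest to our work are the anomalous solitons of Rubakov and Tavkhelidze
\cite{Ruba}, studied further by Schmid and Shaposhnikov \cite{Schm}. These are
Abelian Higgs configurations held at a fixed Chern-Simons number $N$, with
energy growing as $N^{3/4}$. Their profiles are known approximately or
numerically. More recently, Eto, Hamada and Nitta \cite{Eto} found metastable
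knots numerically in a gauge theory with an axion coupling.

Our goal is a single action for which versions of all four claims can be
proved, with a ground state that can be written down. We ask that the energy be
positive, that the Lagrangian be quadratic in derivatives, and that signals
travel no faster than light. The binding mechanism is the minimization of
magnetic energy at fixed helicity, which goes back to Woltjer \cite{Wolt} and
also underlies \cite{Ruba}. The essential recent input is the sharp helicity
inequality of Wang and Zhang \cite{WZ}.

The theory described below does five things. (1) It has a smooth, source free
knot soliton in closed form. (2) That soliton is the absolute energy minimum of
its charge sector, with no symmetry assumed, and is orbitally stable. We know of
no earlier knot of a fundamental U(1) field, in a causal relativistic theory,
with both of these properties. (3) It has states of every node number, for which
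the twist rule is derived and all torus knots occur. (4) Their masses obey a law
whose large charge ratios contain no parameters. (5) In a companion theory the
same states oscillate harmonically without radiating. The fractional charges,
spins and lepton masses proposed in \cite{Mill} are not recovered.

Section 2 lists our assumptions, and section 3 gives an overview of the
stationary models. Section 4 treats the one node state and section 5 the higher
ones. Their labels are collected in section 6, and section 7 derives the mass
relationships. Section 8 gives the duality mapping, and section 9 discusses the
limits of the results. Two appendices contain the spectral theory and the
existence proof used in section 5.

\section{Assumptions}

I. The fields are a U(1) potential with electric and magnetic fields $E$ and
$B$, a dilaton $\rho>0$, and a real axion $\theta$. With signature $(-+++)$ and
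arbitrary constants $b,m>0$, the Lagrangian is
\begin{equation}\label{L}
\mathcal L=-\tfrac12(\partial\rho)^2-\tfrac12b^2\rho^6\big[(\partial\theta)^2+m^2\big]
+\frac{E^2-B^2}{2\rho^2}+\theta\,E\cdot B .
\end{equation}
For $\theta=\omega t$ the last term is, up to a total derivative, the
Chern-Simons density $\frac\omega2A\cdot B$. Besides $\dv B=0$ and
$\dot B=-\curl E$, the equations of motion are
\begin{equation}\label{eom}
\begin{aligned}
\dv(E/\rho^2)&=-\nabla\theta\cdot B,\\
\curl(B/\rho^2)-\partial_t(E/\rho^2)&=\dot\theta B+\nabla\theta\times E,\\
b^2\big[\partial_t(\rho^6\dot\theta)-\dv(\rho^6\nabla\theta)\big]&=E\cdot B,\\
\ddot\rho-\Delta\rho&=\frac{B^2-E^2}{\rho^3}
+3b^2\rho^5\big(\dot\theta^2-|\nabla\theta|^2-m^2\big).
\end{aligned}
\end{equation}
Their principal parts are those of the Maxwell and wave equations, so the
characteristics are the ordinary light cones.

II. The dilaton tends to the minimum $\rho=0$ of its potential at infinity. The
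gauge coupling, which is $\rho$ itself, vanishes there. As in the dielectric bag
of Friedberg and Lee \cite{FL}, the vacuum is thus a boundary point of field
space. We call data \emph{admissible} if $\rho>0$, $\rho\in L^6(\mathbb R^3)$,
$\dv B=0$, and the energy
\begin{equation}\label{M}
M=\frac12\int\Big[\dot\rho^2+|\nabla\rho|^2
+b^2\rho^6\big(\dot\theta^2+|\nabla\theta|^2+m^2\big)+\frac{E^2+B^2}{\rho^2}\Big]
\end{equation}
is finite. We write $v=2\pi^2$ for the volume of the unit three sphere, and
define $X$ by $\int\rho^6=vX^3$. H\"older's inequality gives
\begin{equation}\label{hold}
\|B\|_{3/2}^2\le v^{1/3}X\int B^2/\rho^2 .
\end{equation}

III. The Noether charge of the symmetry $\theta\to\theta+\text{const}$ is
\begin{equation}\label{Q}
Q=b^2\int\rho^6\dot\theta+h,\qquad h=\frac12\int A\cdot B .
\end{equation}
Here $A=KB$, where $K=\curl(-\Delta)^{-1}$ is bounded from $L^{3/2}$ to $L^3$.
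So $h$ is finite for admissible data. Since $\dot h=-\int E\cdot B$, the third
equation of \eqref{eom} shows that $Q$ is conserved. A space reflection combined
with $\theta\to-\theta$ reverses $Q$, and we take $Q>0$.

IV. We use three known results. Put $r=|\mathbf x|$ and $\Omega=2/(1+r^2)$.

(a) The sharp Sobolev inequality \cite{Sob} reads
$\int|\nabla\rho|^2\ge\frac34vX$. Equality holds only for multiples of the
translates and dilates of $\Omega^{1/2}$. A nonnegative sequence with $X$
tending to a positive limit and deficit tending to zero has a subsequence that,
after translations and dilations, converges in the norm $\|\nabla\rho\|_2$ to
such a function \cite{Lions}.

(b) The theorem of Wang and Zhang \cite{WZ} in three dimensions states that
$\int A\cdot B\le\|B\|_{3/2}^2/(2v^{1/3})$ for divergence free $B\in L^{3/2}$.
Together with \eqref{hold} it gives
\begin{equation}\label{wz}
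\frac12\int\frac{B^2}{\rho^2}\ \ge\ \frac{2h}{X}.
\end{equation}

(c) On divergence free fields on the unit sphere $S^3$, curl has the eigenvalues
$\pm2,\pm3,\dots$. The eigenvalue $2$ has a three dimensional eigenspace,
consisting of Hopf fields (see \cite{PS}).

V. We do not keep the assumption of \cite{Mill} that the field moves everywhere
at the speed of light, since in flat spacetime it prevents binding. By
\eqref{eom}, the divergence of the gauge field stress tensor $\Theta^{\mu\nu}$
is a combination of $(B^2-E^2)\partial^\nu\rho$ and
$(E\cdot B)\partial^\nu\theta$. For a null field both vanish, so $\Theta$ is
conserved by itself. It is also traceless. Hence, when the second moment is
finite,
\[
\frac{d^2}{dt^2}\int r^2\,\Theta^{00}=2\int\Theta^{ii}=2\int\Theta^{00}>0,
\]
and the field spreads. This is the familiar virial argument, as in \cite{Cole}.

\section{Model Overview}

We look for solutions with $E=0$, $\theta=\omega t$, and $\rho$ and $B$
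independent of time. With $H=B/\rho^2$, the equations \eqref{eom} reduce to
\begin{equation}\label{flat}
\curl H=\omega\rho^2H,\qquad -\Delta\rho=|H|^2\rho+3b^2(\omega^2-m^2)\rho^5 .
\end{equation}
The first equation makes $H/\omega$ a vector potential for $B$. Thus $\dv B=0$,
and the magnetic energy is $\omega h$.

The system \eqref{flat} is conformally invariant. In particular, the dilation
$\rho\to s^{1/2}\rho(s\mathbf x)$, $B\to s^2B(s\mathbf x)$ preserves it, along
with $M$ and $Q$. The metric $\Omega^2d\mathbf x^2$ is that of $S^3$, which we
orient like $\mathbb R^3$. Write $\rho=\Omega^{1/2}w$, and let $\alpha$ be $H$
regarded as a one-form. On $S^3$ the system becomes
\begin{equation}\label{sphere}
\curl\alpha=\omega w^2\alpha,\qquad
-\Delta w+\tfrac34w=|\alpha|^2w+3b^2(\omega^2-m^2)w^5 .
\end{equation}
The integrals transform as
\begin{equation}\label{ints}
\begin{gathered}
\int|\nabla\rho|^2=Y(w):=\int_{S^3}\big(|\nabla w|^2+\tfrac34w^2\big),\\
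\int\rho^6=\int_{S^3}w^6,\qquad \int\frac{B^2}{\rho^2}=\int_{S^3}w^2|\alpha|^2 .
\end{gathered}
\end{equation}
So a smooth solution on $S^3$ with $w>0$ gives a smooth soliton of finite energy
on $\mathbb R^3$, with $\rho=O(r^{-1})$ and $|B|=O(r^{-4})$. The system
\eqref{sphere} is an analog for curl of the conformal Dirac-Einstein system,
whose ground states were classified by Borrelli and Maalaoui \cite{BM}.

The solitons are best pictured in toroidal coordinates, defined by
\[
\cos\eta\,e^{i\xi}=\frac{2(x+iy)}{1+r^2},\qquad
\sin\eta\,e^{i\phi}=\frac{2z+i(r^2-1)}{1+r^2}.
\]
The locus $\eta=0$ is the unit circle in the plane $z=0$, which we call the
ring. The locus $\eta=\pi/2$ is the $z$ axis. Between them lie nested tori, with
$\xi$ running along the ring and $\phi$ around it. Our models have $w=w(\eta)$
and
\begin{equation}\label{ansatz}
\alpha=R(\eta)\big[\cos\psi(\eta)\,\cos\eta\,d\xi+\sin\psi(\eta)\,\sin\eta\,d\phi\big].
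\end{equation}
The field is transverse to the $\eta$ direction, and $\psi$ is its twist angle.
A \emph{node} is a value of $\eta$ at which the component along the ring
vanishes. The axis always counts as one node.

\section{The One Node Model}

\subsection{The solution}

The Hopf form $\sigma=\cos^2\eta\,d\xi+\sin^2\eta\,d\phi$ has $R=1$ and
$\psi=\eta$. As a vector field on $\mathbb R^3$ it is
\[
\sigma=\frac{2\big[(1-r^2)e_z+2z\,\mathbf x+2\,e_z\times\mathbf x\big]}{(1+r^2)^2},
\qquad |\sigma|=\Omega,\qquad \curl\sigma=2\Omega\sigma .
\]
This field is familiar from magnetohydrodynamics and from Dirac zero modes
\cite{Kam}. Since $-\Delta\Omega^{1/2}=\frac34\Omega^{5/2}$, substitution shows
that \eqref{flat} is solved by
\begin{equation}\label{hopf}
\rho^2=\frac{4}{\omega(1+r^2)},\qquad B=a\rho^2\sigma,\qquad
a^2=\frac34-12b^2\Big(1-\frac{m^2}{\omega^2}\Big).
\end{equation}
Apart from the axis, the magnetic lines are circles, any two of which link once.
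Here $X=2/\omega$ and $h=va^2/\omega^2$, and \eqref{M} and \eqref{Q} give
\begin{equation}\label{QM}
Q=\frac{2\pi^2}{\omega^2}\Big(\frac34-4b^2+\frac{12b^2m^2}{\omega^2}\Big),\qquad
M_1=\frac{2\pi^2}{\omega}\Big(\frac32-8b^2+\frac{16b^2m^2}{\omega^2}\Big).
\end{equation}
For each $Q>0$ the first equation has exactly one root $\omega>0$. It has
$a^2>0$ exactly when $Q>Q_1$, where
\begin{equation}\label{Qn}
Q_n=\max\Big\{0,\ \frac{\pi^2n\,(16b^2n^2-1)}{m^2}\Big\}.
\end{equation}
For $b\le1/4$ the soliton therefore exists at every positive charge. Let
$\mathcal S_Q$ be the family of data obtained from \eqref{hopf} by translations,
rotations, dilations and constant shifts of $\theta$.

\subsection{The energy bound}

\textbf{Result 1.} \emph{Let $Q>Q_1$. All admissible data of charge $Q$ have
$M\ge M_1(Q)$. Equality holds exactly on $\mathcal S_Q$.}

\medskip
To prove this, define
\[
\Phi_Q(X)=\Big(\frac38-2b^2\Big)vX+\frac12b^2m^2vX^3+\frac{2Q}{X}.
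\]
Expanding the square below, and using $b^2\int\rho^6\dot\theta=Q-h$, gives the
identity
\begin{equation}\label{bog}
\begin{aligned}
M=\Phi_Q(X)&+\frac12\Big[\int|\nabla\rho|^2-\frac34vX\Big]
+\Big[\frac12\int\frac{B^2}{\rho^2}-\frac{2h}{X}\Big]\\
&+\frac{b^2}{2}\int\rho^6\Big(\dot\theta-\frac2X\Big)^2
+\frac12\int\Big(\dot\rho^2+b^2\rho^6|\nabla\theta|^2+\frac{E^2}{\rho^2}\Big).
\end{aligned}
\end{equation}
The two brackets are nonnegative by IV(a) and \eqref{wz}. The function $\Phi_Q$
is strictly convex, and tends to infinity at both ends of $(0,\infty)$. With
$X=2/\omega$, the condition $\Phi_Q'=0$ is the first equation of \eqref{QM}, and
the value there is $M_1$. This proves the bound.

In the case of equality, $X=2/\omega$ and the four other terms of \eqref{bog}
vanish. Thus $\dot\theta=\omega$, and $\dot\rho$, $\nabla\theta$ and $E$ are
zero. By IV(a), after a translation and dilation, $\rho$ is as in \eqref{hopf}.
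Then $w$ is constant, and the vanishing of the second bracket says that
$\int_{S^3}|B|^2=2\int_{S^3}A\cdot B$, with $B$ transported to $S^3$ as a
two-form. By IV(c), $B$ is a multiple of a rotated Hopf field. Its amplitude is
fixed by $h=Q-b^2\omega vX^3$. This completes the proof.

\subsection{Stability}

We measure distances by the $L^2$ norm of
\[
U=\big(\nabla\rho,\ \rho^3\dot\theta,\ B/\rho,\ \dot\rho,\ \rho^3\nabla\theta,\ E/\rho\big).
\]
Both $M$ and $Q$ are continuous in $U$.

\medskip
\textbf{Result 2.} \emph{Let $Q>Q_1$. For each $\epsilon>0$ there is a
$\delta>0$ such that admissible data with charge within $\delta$ of $Q$, and with
$M<M_1(Q)+\delta$, lie within $\epsilon$ of $\mathcal S_Q$. So a solution that
starts close enough to $\mathcal S_Q$ stays within $\epsilon$ of it for as long
as it remains admissible and conserves $M$ and $Q$.}

\medskip
We follow the compactness method of Cazenave and Lions \cite{CL}. Take any
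sequence of data whose charges tend to $Q$ and whose energies tend to $M_1(Q)$.
It is enough to find a subsequence that approaches $\mathcal S_Q$.

By \eqref{bog}, $X_k\to2/\omega$ and the other four terms tend to zero. In
particular the last three entries of $U_k$ tend to zero. Translations and
dilations act isometrically on the first three entries. By IV(a) we may
therefore assume that $\nabla\rho_k\to\nabla\rho_*$ in $L^2$, where $\rho_*$ is
the dilaton of \eqref{hopf}. Then $\rho_k\to\rho_*$ in $L^6$, and
$\rho_k^3\dot\theta_k\to\omega\rho_*^3$ in $L^2$. By \eqref{Q}, $h_k$ tends to
the helicity $h_*$ of \eqref{hopf}.

The fields $G_k=B_k/\rho_k$ are bounded in $L^2$, and we pass to a weak limit
$G$. Then $B_k$ tends weakly in $L^{3/2}$ to $\rho_*G$, which is therefore
divergence free. As an operator on $L^2$, $\rho K\tilde\rho$ has norm at most a
constant times $\|\rho\|_6\|\tilde\rho\|_6$. For smooth compactly supported
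$\rho$ and $\tilde\rho$ it is compact, by Rellich's theorem. Hence
$\rho_*K\rho_*$ is compact, and is the norm limit of $\rho_kK\rho_k$. It follows
that $h_k=\frac12\langle G_k,\rho_kK\rho_kG_k\rangle$ tends to the helicity of
$\rho_*G$, which must equal $h_*$. Now \eqref{wz} and the vanishing of the
second bracket give
\[
\tfrac12\|G\|_2^2\ \ge\ \omega h_*=\lim\tfrac12\|G_k\|_2^2 .
\]
So $G_k\to G$ strongly. The limiting data have charge $Q$ and energy $M_1(Q)$,
and by Result 1 they lie in $\mathcal S_Q$.

\section{Higher Node States}

The higher states come from higher modes of the first equation in
\eqref{sphere}. Let $\mathcal W$ be the set of nonzero functions $w(\eta)$ in
$H^1(S^3)$. For $w\in\mathcal W$, consider $\curl\alpha=\lambda w^2\alpha$ among
fields of the form \eqref{ansatz}. Appendix 1 shows that the positive
eigenvalues are simple,
\[
0<\lambda_1(w)<\lambda_2(w)<\cdots,\qquad\text{with}\quad\lambda_n(1)=2n .
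\]
For smooth positive $w$ it also shows that the $n$th eigenfield is nowhere zero,
and that its twist angle obeys
\begin{equation}\label{twist}
\psi'=\lambda_nw^2-\frac{\sin2\psi}{\sin2\eta},\qquad
\psi(0)=0,\qquad \psi(\pi/2)=\big(n-\tfrac12\big)\pi .
\end{equation}
Inside the interval, $\psi$ lies strictly between its two end values.

The dilaton that is consistent with the $n$th mode is selected by its energy.
With $vX^3=\int_{S^3}w^6$, we set
\begin{equation}\label{F}
F_n(w,h)=\frac12Y(w)+\frac12b^2m^2vX^3+\lambda_n(w)\,h+\frac{(Q-h)^2}{2b^2vX^3},
\end{equation}
and let $M_n(Q)$ be the infimum over $w\in\mathcal W$ and $0\le h\le Q$.
Minimizing a higher eigenvalue over conformal factors is an idea used for the
Yamabe operator by Ammann and Humbert \cite{AH}.

\medskip
\textbf{Result 3.} \emph{For every $n\ge1$ and $Q>Q_n$, the equations
\eqref{eom} have a smooth stationary solution of charge $Q$ and mass $M_n(Q)$
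with exactly $n$ nodes. Its magnetic field is nowhere zero, and turns by $\pi$,
always in the same sense, from each node to the next. The masses satisfy
$M_1(Q)<\dots<M_n(Q)$. If $n\ge3$, every torus knot, of either handedness,
occurs as a closed magnetic line.}

\medskip
Appendix 2 proves that the infimum is attained with $h>0$, and that the
minimizer gives a smooth solution with the stated charge and mass. For $n=1$ the
infimum is the mass \eqref{QM}: that value is attained by constant $w$, and
Result 1 excludes a smaller one. For $j<n$, inserting the minimizer of $F_{j+1}$
into $F_j$ gives $M_j<M_{j+1}$.

The twist rule follows from \eqref{twist}. Wherever $\psi$ is a multiple of
$\pi/2$ inside the interval, $\psi'=\lambda_nw^2>0$. So each such value is
crossed once, and upward. The nodes are where
$\psi=\pi/2,\,3\pi/2,\dots,(n-\frac12)\pi$. They are $n-1$ nested tori and the
axis.

On each torus the field lines have the constant slope
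\[
\frac{d\phi}{d\xi}=\tan\psi\,\cot\eta .
\]
If $n\ge3$, the angle passes from $\pi/2$ to $3\pi/2$ within a compact
subinterval of $(0,\pi/2)$. The slope then takes every real value. Where it
equals $q/p$ in lowest terms, each line closes after $p$ turns along the ring
and $q$ turns around it, and is a $(p,q)$ torus knot. This completes the proof.

\section{Quantum Numbers}

Table 1 collects the labels of the states. The charge $Q$ is conserved by the
dynamics, and is continuous in the classical theory. The integers $n$, $p$ and
$q$ describe stationary states, and need not be conserved when these are
disturbed.

\begin{center}
Table 1. Labels of the solitons.\\[4pt]
\begin{tabular}{|c|c|l|p{5.4cm}|}
\hline
\textbf{Symbol}&\textbf{Values}&\textbf{Name}&\textbf{Significance}\\\hline
$|Q|$&$>Q_n$&Noether charge&with $n$, fixes the mass\\\hline
$\operatorname{sign}Q$&$\pm1$&handedness&sense of the twist; the two signs are
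mirror images\\\hline
$n$&$1,2,3,\dots$&nodes&total twist $(n-\frac12)\pi$ from ring to axis\\\hline
$(p,q)$&coprime&winding numbers&$(1,1)$ in the ground state; all pairs occur for
$n\ge3$\\\hline
\end{tabular}
\end{center}

\section{Soliton Mass Relationships}

Equation \eqref{QM} gives the ground state mass exactly. For the higher states,
the relevant quantity is the pure number
\[
\Lambda_n=\inf_{w\in\mathcal W}\lambda_n(w)\,X(w).
\]
The lemniscate constant also enters:
\[
\varpi=\int_0^{\pi/2}\frac{d\eta}{\sqrt{\sin2\eta}}
=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}=2.622\ldots
\]

\textbf{Result 4.} \emph{With $C=4\cdot3^{-3/4}\sqrt{\pi bm}$, for each $n$,}
\begin{equation}\label{law}
\lim_{Q\to\infty}\frac{M_n(Q)}{Q^{3/4}}=C\Lambda_n^{3/4}.
\end{equation}
\emph{The coefficients satisfy}
\begin{equation}\label{Lam}
\Lambda_1=2,\qquad \frac{\pi n}{2\varpi^{2/3}}\le\Lambda_n\le2n,\qquad
\lim_{n\to\infty}\frac{\Lambda_n}{n}=\frac{\pi}{\varpi^{2/3}} .
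\end{equation}

We begin with \eqref{law}. For $z>0$, the minimum over $X$ of
$\frac12b^2m^2vX^3+z/X$ is $Cz^{3/4}$, attained at $X$ proportional to
$z^{1/4}$. Fix $w$, put $h=Q$ in \eqref{F}, and multiply $w$ by the constant
that achieves this minimum. The product $\lambda_nX$ is unchanged by the
scaling, and $Y$ is proportional to $X$. Hence
\[
M_n\le C\big(\lambda_n(w)X(w)\,Q\big)^{3/4}+O(Q^{1/4}).
\]
In the other direction, at a minimizer the second and fourth terms of \eqref{F}
sum to at least $m(Q-h)$. So $h\ge Q-M_n/m=Q-O(Q^{3/4})$. The second and third
terms give $M_n\ge C(\Lambda_nh)^{3/4}$. These bounds prove \eqref{law}.

Next we prove \eqref{Lam}. By the continuity shown in Appendix 1, the infimum
may be taken over smooth positive $w$. The choice $w=1$ gives $\Lambda_n\le2n$.
An eigenfield has magnetic energy $\lambda_nh$, so \eqref{wz} gives
$\lambda_nX\ge2$. Thus $\Lambda_1=2$.

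Since $X^3=\int_0^{\pi/2}w^6\sin2\eta\,d\eta$, H\"older's inequality gives, for
any measurable set $J\subset(0,\pi/2)$,
\begin{equation}\label{J}
\int_Jw^2\,d\eta\le X\Big(\int_J\frac{d\eta}{\sqrt{\sin2\eta}}\Big)^{2/3}.
\end{equation}
Let $\Psi(\psi)$ be the length of the set of $s\in[0,\psi]$ with $\sin2s\ge0$.
Then $\psi/2\le\Psi\le\psi/2+\pi/4$. By \eqref{twist}, $\Psi(\psi(\eta))$
increases at a rate of at most $\lambda_nw^2$, from $0$ to $n\pi/2$. Hence
$n\pi/2\le\lambda_nX\varpi^{2/3}$, which is the lower bound in \eqref{Lam}.

For the limit, let $J_\delta$ be the union of the two end intervals of length
$\delta$. The same estimate on $\Psi$ shows that the total increase of $\psi$
over $J_\delta$ lies between $0$ and $2\lambda_n\int_{J_\delta}w^2$. Over the
middle interval, the last term of \eqref{twist} contributes at most
$\int_\delta^{\pi/2-\delta}d\eta/\sin2\eta=\log\cot\delta$ in absolute value.
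Therefore
\[
\lambda_n\int_\delta^{\pi/2-\delta}w^2-\log\cot\delta
\ \le\ \big(n-\tfrac12\big)\pi\ \le\
\lambda_n\Big(\int_0^{\pi/2}w^2+\int_{J_\delta}w^2\Big)+\log\cot\delta .
\]
By \eqref{J}, the right side is at most
$\lambda_nX(\varpi^{2/3}+\epsilon_\delta)+\log\cot\delta$, where
$\epsilon_\delta$ is independent of $w$ and tends to zero with $\delta$. This
gives $\liminf\Lambda_n/n\ge\pi/\varpi^{2/3}$. For each fixed $w$, the left side
gives $\limsup\Lambda_n/n\le\pi X/\int_0^{\pi/2}w^2$. Letting $w^2$ approach
$(\sin2\eta)^{-1/2}$ through smooth truncations makes $X/\int w^2$ tend to
$\varpi^{-2/3}$. This completes the proof.

The exponent $3/4$ is familiar from \cite{Ruba,Schm} and from the bound of
Vakulenko and Kapitanskii \cite{VK}. What is added here is the coefficient and
its dependence on the node number. At large charge the ratio $M_n/M_1$ tends to
$(\Lambda_n/2)^{3/4}$, whatever the values of $b$ and $m$. This limit is
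asymptotic to $(0.826\,n)^{3/4}$ for large $n$, and never exceeds $n^{3/4}$. In
this regime node number cannot produce a hierarchy like that of the leptons.

\section{A Duality Mapping}

The gauge field of our solitons is static, while the excitations of \cite{Mill}
oscillate. An oscillating form can be obtained as follows. In \eqref{L} the
axion acts on the pair $(D,B)$, where $D=\partial\mathcal L/\partial E$, by the
shear $D\to D-\theta B$. We replace the shear by a duality rotation \cite{GZ}.
Keep the scalar terms of \eqref{L}, and replace the gauge terms by
$\frac12\kappa(E^2-B^2)+\gamma\,E\cdot B$, where
\[
\kappa=\frac{\rho^2}{\sin^2\theta+\rho^4\cos^2\theta},\qquad
\gamma=\frac{(\rho^4-1)\sin\theta\cos\theta}{\sin^2\theta+\rho^4\cos^2\theta}.
\]
This companion theory is again Lorentz invariant and causal, with positive
energy.

\medskip
\textbf{Result 5.} \emph{Let $(\rho,B_0,\omega)$ be any soliton of Result 3.
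Then}
\begin{equation}\label{osc}
\theta=\omega t,\qquad B=B_0\cos\omega t,\qquad E=\frac{B_0}{\rho^2}\sin\omega t,
\end{equation}
\emph{with the same $\rho$, is an exact solution of the companion theory. It has
the same time independent energy density, and its energy flux is zero.}

\medskip
Here $D=\kappa E+\gamma B$, and the gauge energy density is
\[
u=\frac{(D-\gamma B)^2}{2\kappa}+\frac{\kappa B^2}{2}
=\frac{\mathsf B^2}{2\rho^2}+\frac{\rho^2\mathsf D^2}{2},
\]
where $\mathsf B=B\cos\theta+D\sin\theta$ and
$\mathsf D=D\cos\theta-B\sin\theta$. For \eqref{osc} one finds
$D=B_0\sin\omega t$, so that $\mathsf B=B_0$ and $\mathsf D=0$. The magnetic
intensity is $\partial u/\partial B=B_0\rho^{-2}\cos\omega t$. Both curl
equations then reduce to $\curl(B_0/\rho^2)=\omega B_0$, and both divergence
equations to $\dv B_0=0$. The forces on the scalars are
\[
-\frac{\partial u}{\partial\theta}=(\rho^2-\rho^{-2})\,\mathsf B\cdot\mathsf D=0,
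\qquad
-\frac{\partial u}{\partial\rho}=\frac{B_0^2}{\rho^3},
\]
as they were in \eqref{flat}. Finally $u=B_0^2/2\rho^2$, and $E$ is parallel to
the magnetic intensity. This proves the result.

\section{Discussion}

A U(1) field coupled to a dilaton and an axion can bind itself into a ring, as
was supposed in \cite{Mill}. The twist of $\pi$ between nodes, the winding of
the closed lines, and the dependence of mass on the Chern-Simons number then
follow from the equations. They do so in a modified form. The field is not null.
Nodes are counted from the ring to the axis, and not along the ring. And the
twist never reverses, whereas reversals were used in \cite{Mill} to model the
$Z$ and the quarks.

The assumptions have a cost. The powers of $\rho$ in \eqref{L} were chosen to
make the stationary problem conformally invariant, and the gauge coupling
vanishes in the vacuum. Conformal invariance also leaves the size of a soliton
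free. Result 2 controls the shape of a disturbed soliton, but allows its size to
drift, and we have not proved global existence in time. We make no stability
claim for $n\ge2$ or for the companion theory.

All of the states found here have zero electric charge and zero angular
momentum. Letting $\theta$ wind around the ring would make $\nabla\theta\cdot B$
a source of net charge, as in \cite{Eto}. It would also break the conformal
invariance on which our proofs depend, and we leave that case open.

\section*{Appendix 1. The Weighted Curl Problem}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\textbf{Compactness.} After integration over the angles, the volume element of
$S^3$ is $v\sin2\eta\,d\eta$. The Cauchy-Schwarz inequality gives
\[
|w(\eta)-w(\tilde\eta)|^2\le\frac{Y(w)}{v}
\Big|\int_{\tilde\eta}^{\eta}\frac{ds}{\sin2s}\Big| .
\]
Hence $w^2\le\text{const}\cdot Y(w)\,(1+|\log\sin2\eta|)$. By the
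Arzel\`a-Ascoli theorem and dominated convergence, a set on which $Y$ is bounded
is precompact in $L^p(d\eta)$ for every $p<\infty$. In this appendix $\|\cdot\|$
denotes the norm of $L^2(d\eta)$, or the corresponding operator norm.

\medskip
\textbf{The eigenvalues.} Write $\alpha=P\,d\xi+T\,d\phi$. Then
$|\alpha|^2=P^2/\cos^2\eta+T^2/\sin^2\eta$, and the eigenvalue problem is
\begin{equation}\label{PT}
T'=\lambda w^2P\tan\eta,\qquad P'=-\lambda w^2T\cot\eta,\qquad T(0)=P(\pi/2)=0 .
\end{equation}
It is symmetric under $\eta\to\pi/2-\eta$, $P\leftrightarrow T$. Put
$f=wP\sqrt{\tan\eta}$ and $g=wT\sqrt{\cot\eta}$. Then \eqref{PT} becomes
$g=\lambda V_wf$, $f=\lambda V_w^*g$, where
\[
(V_wf)(s)=\int_0^sw(s)\,w(\eta)\sqrt{\frac{\tan\eta}{\tan s}}\;f(\eta)\,d\eta .
\]
The square root is at most one. So $V_w$ is a Hilbert-Schmidt operator, with
\[
\|V_w\|\le\|w\|^2,\qquad
\|V_w-V_{\tilde w}\|\le(\|w\|+\|\tilde w\|)\,\|w-\tilde w\| .
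\]
It has infinite rank, being injective on the functions supported in an interval
where $w\ne0$. The positive eigenvalues $\lambda_n(w)$ are the reciprocals of
its nonzero singular values. They are therefore continuous in $w\in L^2(d\eta)$.
They are unchanged by $w\to|w|$, and $\lambda_n(cw)=\lambda_n(w)/c^2$. By
\eqref{J},
\begin{equation}\label{low}
\lambda_n(w)\ge\|w\|^{-2}\ge\varpi^{-2/3}/X .
\end{equation}

\textbf{Simplicity.} Given a singular pair $f,g$, recover $T$ and $P$ by
integrating \eqref{PT}. The Cauchy-Schwarz inequality gives $T=O(\eta^{1/2})$
near $\eta=0$. Then $P'=O(w^2\eta^{-1/2})$ is integrable, so $P(0)$ exists. Put
$\ell(s)=\int_0^sw^2$ and $\bar P(s)=\sup_{[0,s]}|P|$. From \eqref{PT},
\[
|T(s)|\le\lambda\,\ell(s)\,\bar P(s)\tan s,\qquad
|P(s)-P(0)|\le\lambda^2\ell(s)^2\,\bar P(s).
\]
The first bound, with its mirror image at $\pi/2$, shows that $\alpha$ is
bounded. The second shows that if $P(0)=0$, the solution vanishes near $\eta=0$,
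and hence everywhere. So every eigenvalue is simple. Moreover $P(0)\ne0$,
$T(\pi/2)\ne0$, and $P$ and $T$ have no common zero.

A simple singular value is differentiable along $w+\epsilon\chi$. For unit $f$
and $g$ its derivative is $\langle g,(dV/d\epsilon)f\rangle$. In terms of
$\alpha$ this reads
\begin{equation}\label{HF}
\frac{d\lambda_n}{d\epsilon}\Big|_{\epsilon=0}
=-2\lambda_n\,\frac{\int_{S^3}w\chi|\alpha|^2}{\int_{S^3}w^2|\alpha|^2}.
\end{equation}

\textbf{Regularity.} Away from the ring and the axis,
$\curl\alpha=\lambda w^2\alpha$ and $\dv\alpha=0$. A cutoff that removes
$\epsilon$-neighborhoods of these two circles has a gradient of $L^1$ norm
$O(\epsilon)$. Since $\alpha$ is bounded, both equations hold as distributions
on all of $S^3$. They form an elliptic system, so $\alpha$ is smooth whenever
$w$ is.

\medskip
\textbf{The twist.} Let $w$ be smooth and positive, and take $P(0)>0$. The field
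is nowhere zero, so we may write $P=R\cos\psi\cos\eta$ and
$T=R\sin\psi\sin\eta$, with $R>0$ and $\psi(0)=0$. Substitution in \eqref{PT}
gives the differential equation in \eqref{twist}. By \eqref{PT}, $PT>0$ near
both ends of the interval. Also $\psi$ can cross multiples of $\pi/2$ only
upward. Hence $\psi(\pi/2)=(k-\frac12)\pi$ for an integer $k\ge1$, and $\psi$
lies strictly between its end values. It remains to show that $k=n$.

Along the path $w_\tau=1-\tau+\tau w$, the $n$th eigenvalue stays simple. By
elliptic regularity its normalized eigenfield varies continuously in the uniform
norm, and it has no zeros. So $k$ is constant, and we may take $w=1$. With
$u=\sin^2\eta$, the system \eqref{PT} becomes
\[
u(1-u)T_{uu}-uT_u+\tfrac14\lambda^2T=0,\qquad P=\frac2\lambda(1-u)T_u .
\]
The solution vanishing at $u=0$ is
$T=u\,{}_2F_1(1-\frac\lambda2,1+\frac\lambda2;2;u)$. At $u=1$ the value of $P$
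is a nonzero multiple of $1/[\Gamma(1-\frac\lambda2)\Gamma(1+\frac\lambda2)]$.
Hence $\lambda_n(1)=2n$. Then $T/u$ is a multiple of the Jacobi polynomial
$P^{(1,0)}_{n-1}(1-2u)$, which has $n-1$ zeros in $(0,1)$. So $\psi$ crosses
exactly $n-1$ multiples of $\pi$ inside the interval, and $k=n$. These constant
weight eigenfields were studied by Peralta-Salas and Slobodeanu \cite{PS}.

\section*{Appendix 2. Existence of the $n$ Node Models}

\textbf{The minimum is attained.} Along a minimizing sequence for \eqref{F}, $Y$
is bounded. One of $h$ and $Q-h$ is at least $Q/2$, so \eqref{low} keeps $X$
away from zero. A subsequence converges weakly in $H^1(S^3)$ and strongly in
$L^6(d\eta)$, with $h$ also convergent. The term $Y$ is lower semicontinuous,
and the other terms are continuous. So a minimizer $(w,h)$ exists. Replacing $w$
by $|w|$, we take $w\ge0$.

\medskip
\textbf{The helicity is not zero.} At $h=Q$ we have
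$\partial F_n/\partial h=\lambda_n>0$, so $h<Q$. Suppose $h=0$. On $S^3$ the
Sobolev inequality reads $Y\ge\frac34vX$, with equality for constants. So a
constant $w=\sqrt X$, with $h=0$, is also a minimizer, and its $X$ minimizes
\[
\frac38vX+\frac12b^2m^2vX^3+\frac{Q^2}{2b^2vX^3}.
\]
In terms of $y=Q/(b^2vX^2)$, stationarity gives
\[
y^2=\frac1{4b^2}+m^2X^2,\qquad\text{and so}\qquad
Q=\frac{b^2v}{m^2}\,y\Big(y^2-\frac1{4b^2}\Big).
\]
The last expression is increasing for $y>1/2b$. By \eqref{Qn}, the condition
$Q>Q_n$ therefore implies $y>2n$. But at this point
\[
\frac{\partial F_n}{\partial h}=\frac{2n-y}{X}<0,
\]
which contradicts minimality. Hence $0<h<Q$.

\medskip
\textbf{The field equations hold.} Set $\omega=\lambda_n(w)$. Stationarity in
$h$ gives $Q-h=b^2vX^3\omega$. Normalize the $n$th eigenfield by
$\int_{S^3}w^2|\alpha|^2=2\omega h$. By \eqref{HF}, the variation of
$h\lambda_n$ in the direction $\chi(\eta)$ is $-\int_{S^3}w\chi|\alpha|^2$. The
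second and fourth terms of \eqref{F} have the combined variation
$3b^2(m^2-\omega^2)\int_{S^3}w^5\chi$. So stationarity in $w$ is the second
equation of \eqref{sphere}, tested against functions of $\eta$. Averaging a
general test function over $\xi$ and $\phi$ shows that it holds weakly on $S^3$.

Since $\alpha$ is bounded and $w$ lies in every $L^p$ with $p<\infty$, elliptic
regularity gives $w\in W^{2,p}$ and $\alpha\in W^{1,p}$. Iterating, both are
smooth. The strong maximum principle gives $w>0$, so \eqref{twist} applies.

Finally we return to $\mathbb R^3$ by section 3. The solution has helicity $h$
and charge $b^2vX^3\omega+h=Q$. By \eqref{ints}, its energy is
\[
\tfrac12Y+\tfrac12b^2(m^2+\omega^2)vX^3+\omega h=F_n(w,h)=M_n(Q).
\]

\begin{thebibliography}{99}
\bibitem{Mill} R. C. Millikan, \emph{Light front models for the leptons, bosons,
and quarks}, hep-th/0106098.

\bibitem{Will} J. G. Williamson and M. B. van der Mark, \emph{Is the electron a
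photon with toroidal topology?}, Ann. Fond. Louis de Broglie \textbf{22} (1997)
133.

\bibitem{Bils} S. O. Bilson-Thompson, \emph{A topological model of composite
preons}, hep-ph/0503213.

\bibitem{Kedia} A. F. Ra\~nada, Lett. Math. Phys. \textbf{18} (1989) 97;
H. Kedia, I. Bialynicki-Birula, D. Peralta-Salas and W. T. M. Irvine,
\emph{Tying knots in light fields}, arXiv:1302.0342.

\bibitem{Goul} E. Goulart, \emph{Nonlinear electrodynamics is skilled with
knots}, arXiv:1602.05071.

\bibitem{Fadd} L. Faddeev and A. J. Niemi, Nature \textbf{387} (1997) 58;
H. Aratyn, L. A. Ferreira and A. H. Zimerman, Phys. Rev. Lett. \textbf{83}
(1999) 1723; F. Lin and Y. Yang, Commun. Math. Phys. \textbf{249} (2004) 273.

\bibitem{Herd} C. A. R. Herdeiro, J. M. S. Oliveira and E. Radu, \emph{A class of
solitons in Maxwell-scalar and Einstein-Maxwell-scalar models},
arXiv:1910.11021.

\bibitem{Ruba} V. A. Rubakov and A. N. Tavkhelidze, Phys. Lett. \textbf{B165}
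(1985) 109.

\bibitem{Schm} M. Schmid and M. Shaposhnikov, \emph{Anomalous Abelian solitons},
hep-th/0702101. See also the review by E. Radu and M. S. Volkov,
arXiv:0804.1357.

\bibitem{Eto} M. Eto, Y. Hamada and M. Nitta, \emph{Tying knots in particle
physics}, arXiv:2407.11731.

\bibitem{Wolt} L. Woltjer, \emph{A theorem on force-free magnetic fields}, Proc.
Nat. Acad. Sci. USA \textbf{44} (1958) 489.

\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality},
arXiv:2607.23827.

\bibitem{FL} R. Friedberg and T. D. Lee, Phys. Rev. \textbf{D18} (1978) 2623.

\bibitem{Sob} T. Aubin, J. Diff. Geom. \textbf{11} (1976) 573; G. Talenti, Ann.
Mat. Pura Appl. \textbf{110} (1976) 353.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana
\textbf{1}, no.~1 (1985) 145.

\bibitem{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Contact structures and
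Beltrami fields on the torus and the sphere}, arXiv:2004.10185.

\bibitem{Cole} S. Coleman, \emph{There are no classical glueballs}, Commun. Math.
Phys. \textbf{55} (1977) 113.

\bibitem{BM} W. Borrelli and A. Maalaoui, \emph{Some properties of
Dirac-Einstein bubbles}, arXiv:2005.04787.

\bibitem{Kam} A. M. Kamchatnov, Sov. Phys. JETP \textbf{55} (1982) 69; M. Loss
and H.-T. Yau, Commun. Math. Phys. \textbf{104} (1986) 283.

\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85} (1982)
549.

\bibitem{AH} B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J.
Funct. Anal. \textbf{235} (2006) 377.

\bibitem{VK} A. F. Vakulenko and L. V. Kapitanskii, Sov. Phys. Dokl. \textbf{24}
(1979) 433.

\bibitem{GZ} M. K. Gaillard and B. Zumino, \emph{Duality rotations for
interacting fields}, Nucl. Phys. \textbf{B193} (1981) 221.
\end{thebibliography}
\end{document}
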